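\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}

\newcommand{\DM}{\mathrm{DM_{gm}}}
\newcommand{\DMI}{\mathrm{DM^I_{gm}}}
\newcommand{\DMiso}{\mathrm{DM^{iso}_{gm}}}
\newcommand{\chow}{\mathrm{Chow}}
\newcommand{\chowiso}{\mathrm{Chow^{iso}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fi}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Ch}{Ch}
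\DeclareMathOperator{\tr}{Tr}

\title{\textsc{Exotic invertible Chow motives}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this paper, we prove that the Picard group of Chow motives with integral coefficients has infinite rank over $\Q$, and more generally over every number field and every function field. The invertible motives we construct are trivial with rational coefficients, and they become trivial over a finite extension of the base field. They come from Weil transfers of summands of elliptic curves with complex multiplication, and we tell them apart by a fixed point argument at the ramified places. In characteristic zero, we deduce that their isotropic localizations are not Artin-Tate. Hence, they are independent of all the invertible objects built from initial motives, quadrics and Artin motives.
\end{abstract}

\section{Introduction}

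One of the first things to ask about a tensor category is which of its objects are invertible. For the category $\DM(k,\Lambda)$ of geometric motives over a field $k$, the Tate objects are not the whole answer. Following work of Hu \cite{H}, Bachmann proved in \cite{B} that reduced motives of affine quadrics are invertible, and the relations among them were studied by Bachmann and Vishik in \cite{BV} and determined by Vishik in \cite{V0}. Picard groups of several subcategories, for example of Artin-Tate motives with suitable coefficients, were computed by Bondarko and Tabuada in \cite{BT}.

The reduced motive of an affine quadric is a twisted form of a Tate object, and one recognizes it by the way its weights change with the base field. The isotropic localizations of Vishik \cite{V1},
$$L^{iso}_E:\DM(k,\Fi_p)\rightarrow \DMiso(E,\Fi_p),$$
turn this observation into a general method. De Clercq and Tanania study them in \cite{DT} on the category $\DMI(k,\Fi_p)$ of initial motives, which contains the motives of projective homogeneous varieties of inner type, and show that they are jointly Pic-injective there. Their argument builds on the classification of initial Chow motives by higher Tate traces, due to De Clercq and Qu\'eguiner-Mathieu \cite{DQ}. They also propose to enlarge the targets from Tate to Artin-Tate motives, along the lines of \cite{DKQ}.

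In this picture, an interesting invertible object is never pure: an invertible initial Chow motive is a Tate motive, and Artin motives only add characters of the Galois group. To know how far the method can go in describing the Picard group, one has to settle the following.

\begin{ques}
\normalfont
Let $M$ be an invertible Chow motive over $k$ which becomes trivial over $\overline{k}$. Is $M$ an Artin motive? With integral coefficients, is every invertible Chow motive a Tate motive?
\end{ques}

The restrictions in the question exclude the classical motives of Hecke characters, which need larger coefficients and remain non-trivial over $\overline{k}$ (see \cite{KO} for a recent account). We show that both answers are negative, already over $\Q$, and that the failure is as large as cardinality allows. By a \emph{function field} we mean a finite extension of $k_1(s)$, where $k_1$ is an arbitrary field. So the next result covers all infinite finitely generated fields, as well as Vishik's flexible fields.

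\begin{thm}[Theorem \ref{main}]
Let $k$ be a number field or a function field, and let $p$ be a prime different from the characteristic of $k$. The Picard group of $\chow(k,\Z)$ contains a free abelian subgroup $P_p$, of rank the cardinality of $k$, such that:
\begin{enumerate}
\item every element of $P_p$ becomes trivial over a finite separable extension of $k$, and is trivial over $k$ once $p$ is inverted;
\item reduction modulo $p$ is injective on $P_p$;
\item if $k$ has characteristic zero, the isotropic localization modulo $p$ of a non-trivial element of $P_p$ is not an Artin-Tate motive.
\end{enumerate}
\end{thm}

To our knowledge, no invertible Chow motive over $\Q$ with integral coefficients was known besides the Tate motives. By (3), the reduction of $P_p$ meets trivially the subgroup of $\Pic(\DM(k,\Fi_p))$ generated by invertible initial motives, invertible Artin-Tate motives and reduced motives of affine quadrics. We also obtain that higher Tate traces do not classify geometrically split motives satisfying the nilpotence principle, even in rank one (Corollary \ref{traces}).

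The proof goes as follows. If an elliptic curve has complex multiplication by a field in which $p$ splits, its first homology motive splits modulo $p$ into two summands $L$ and $\overline{L}$. This is the modular version of the classical splitting into Hecke characters, and we check that both summands are invertible, even for $p=2$. For a separable extension $K'/K$ of degree $p$, we compare Karpenko's Weil transfer \cite{K} of $L$ with its $p$-th tensor power. The quotient
$$R_{K'/K}(L_{K'})\otimes L^{\otimes -p}$$
is geometrically trivial. If $K'/K$ is totally and tamely ramified, a trivialization of one of its powers specializes to cycles which are invariant under a cyclic permutation of factors. By localizing their intersection number at the fixed locus, in the tradition of Conner and Floyd \cite{CF}, we would find that a positive power of $\overline{L}$ is a Tate motive, and this is ruled out by Frobenius eigenvalues. Different places give independent motives. Finally, an elementary patching argument glues a power of each of them with the unit motive away from $p$.

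We point out that we do not compute the whole Picard group. Our argument relies on ramification, so it does not decide whether non-Tate invertible integral Chow motives exist over $\mathbb{C}$. It would also be interesting to know whether our motives occur as summands of geometrically split varieties.

\section{Preliminaries}

In this section, we set up the notation and collect the results from the literature on which the proofs rely.

Fix a prime $p$ and set $\Fi\coloneqq\Fi_p$ and $\Ch\coloneqq\CH/p$. All base fields have characteristic different from $p$. We denote by $\chow(k,\Lambda)$ the category of covariant Chow motives over $k$ with coefficients in a ring $\Lambda$, and by $\Lambda\{j\}$ its Tate motives. For $X$ smooth and projective, morphisms $a:\Lambda\{j\}\rightarrow M(X)$ and $b:M(X)\rightarrow\Lambda\{j\}$ are cycle classes of dimension $j$ and codimension $j$ respectively, and $ba=\deg(a\cdot b)$. We write $\Pic(k,\Lambda)$ for the group of isomorphism classes of invertible objects of $\chow(k,\Lambda)$, and we call a motive \emph{trivial} if it is isomorphic to $\Lambda$.

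\begin{rem}\label{inv}
\normalfont
Let $\Lambda$ be $\Z$, $\Z[1/p]$ or $\Z/p^n$, and let $M$ be invertible. Then $\End(M)=\Lambda$, so $M$ is indecomposable. In particular, if $\Lambda\{j\}$ is a summand of $M$, then $M\cong\Lambda\{j\}$. Suppose, moreover, that $M$ becomes trivial over some field extension or, for $\Lambda=\Z$, after inverting $p$. Then
$$ab=(ba)\cdot\id_M\qquad\text{for all } a:\Lambda\rightarrow M \text{ and } b:M\rightarrow\Lambda,$$
since this holds for the unit and both operations are injective on $\End(M)$.
\end{rem}

We first recall Weil transfers. Let $F/k$ be a separable extension of degree $d$ and let $X$ be a smooth projective $F$-variety. Over a separable closure $k^s$, the Weil restriction $R_{F/k}X$ becomes the product of the conjugates $X^\sigma$, for $\sigma:F\rightarrow k^s$. Cycles on $R_{F/k}X$ are the same as Galois invariant cycles on this product. Hence, a cycle $\alpha$ on $X$ gives a cycle $R_{F/k}(\alpha)\coloneqq\prod_\sigma\alpha^\sigma$ on $R_{F/k}X$. Karpenko proves in \cite{K} that this operation respects rational equivalence and composition of correspondences, so that it defines a non-additive functor on effective Chow motives.

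It is clear from the definition that $R_{F/k}$ commutes with external products and preserves congruences of cycles modulo $p$. Therefore, we also get a functor on effective Chow motives with $\Fi$-coefficients, and
\begin{equation}\label{weil1}
R_{F/k}(M\otimes N)\cong R_{F/k}(M)\otimes R_{F/k}(N),\qquad R_{F/k}(\Fi\{1\})\cong\Fi\{d\}.
\end{equation}
For the second isomorphism, apply the definition to the projector $[\infty\times\mathbb{P}^1]$. Again by definition, if $K/k$ is a field extension and $F\otimes_kK$ is the product of the fields $F_i$, then
\begin{equation}\label{weil2}
R_{F/k}(M)_K\cong\bigotimes_i R_{F_i/K}(M_{F_i}).
\end{equation}

Next, let $\mathcal{X}$ be a smooth projective scheme over a discrete valuation ring. The \emph{specialization} of a cycle on the generic fibre is obtained by intersecting its closure with the special fibre. This is an operation on cycles. It respects rational equivalence, intersection products, degrees and the action of correspondences \cite[Section 20.3]{F}.

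We also need equivariant Chow groups for $G=\Z/p$ over an algebraically closed field, for which we refer to \cite{EG} and \cite{To}. On smooth quasi-projective $G$-varieties, the rings $\Ch^*_G$ have pullbacks, proper pushforwards, localization sequences and a self-intersection formula. A $G$-invariant cycle defines an equivariant class which lifts its usual class. If $G$ acts freely on $U$, then $\Ch^*_G(U)=\Ch^*(U/G)$. If $G$ acts trivially on $Z$, then $\Ch^*_G(Z)=\Ch^*(Z)[u]$, where $u$ is the first Chern class of a non-trivial character.

Now, we introduce the elliptic curves we will use. Fix the ring of integers $\cO$ of an imaginary quadratic field in which $p$ splits. Then $\cO/p\cong\Fi\times\Fi$, and we choose $\varphi\in\cO$ with image $(1,0)$. Its conjugate $\overline{\varphi}$ has image $(0,1)$.

\begin{dfn}
\normalfont
A field is \emph{admissible} if its characteristic is zero, or is a prime different from $p$ which splits in $\cO$. An \emph{$\cO$-curve} over a field is an elliptic curve $C$ with an embedding $\cO\subset\End(C)$.
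\end{dfn}

By the theory of complex multiplication, there is an $\cO$-curve over a number field, and it has potentially good reduction everywhere \cite[Chapter II]{S}. Hence, there is one over a finite extension of each prime field. Over an admissible field of characteristic $\ell>0$, an $\cO$-curve is not supersingular, since $\cO\otimes\Q_\ell\cong\Q_\ell\times\Q_\ell$ does not embed in a division algebra. So over every admissible field the ring of geometric endomorphisms of an $\cO$-curve is exactly $\cO$.

The origin of an elliptic curve $C$ gives the usual decomposition
$$M(C)=\Fi\oplus H\oplus\Fi\{1\}$$
in $\chow(k,\Fi)$. Morphisms between the middle summands of two elliptic curves are the homomorphisms between the curves, taken modulo $p$.

\begin{dfn}
\normalfont
Let $C$ be an $\cO$-curve. We denote by $L$ and $\overline{L}$ the images of the complementary idempotents $\varphi$ and $\overline{\varphi}$ of $\End(H)$, and by $e$ and $\overline{e}$ the corresponding projectors of $M(C)$.
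\end{dfn}

The Tate module of $C$ splits under $\cO\otimes\Z_p\cong\Z_p\times\Z_p$ into two lattices $T$ and $\overline{T}$ of rank one. The \'etale homology of $L$ is $T/p$, placed in degree $1$, and similarly for $\overline{L}$. Since $\End(C)/p$ acts faithfully on the geometric $p$-torsion of $C$, we have $\End(L)=\End(\overline{L})=\Fi$.

\begin{rem}\label{graphs}
\normalfont
Over an algebraically closed field $\kappa$, the group $C(\kappa)$ is divisible, so there are no non-zero morphisms between any two of $\Fi$, $H$ and $\Fi\{1\}$. The graph $\Gamma_\psi$ of an endomorphism $\psi$ acts on these summands by $1$, $\psi$ and $\deg\psi$. As $\deg\varphi=\varphi\overline{\varphi}$ is divisible by $p$, we get
$$e=\Gamma_\varphi-\Gamma_0\qquad\text{and}\qquad\overline{e}=\Gamma_{\overline{\varphi}}-\Gamma_0\qquad\text{in }\Ch^1(C\times C).$$
\end{rem}

Finally, suppose that $k$ has characteristic zero. We write $M^{iso}$ for the image of $M$ under the isotropic localization $\DM(k,\Fi)\rightarrow\DMiso(k,\Fi)$. This tensor functor kills the varieties all of whose closed points have degree divisible by $p$. Its target has a weight structure with heart the category $\chowiso(k,\Fi)$ of isotropic Chow motives, the functor $\chow(k,\Fi)\rightarrow\chowiso(k,\Fi)$ is full, and $\End(\Fi^{iso})=\Fi$ (see \cite{V1}, \cite[Proposition 5.7]{V2} and \cite[Section 2]{DT}).

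\begin{dfn}
\normalfont
An object of $\DMiso(k,\Fi)$ is \emph{Artin-Tate} if it lies in the thick subcategory generated by the objects $M(X)^{iso}\{j\}$, with $X$ finite \'etale over $k$ and $j\in\Z$.
\end{dfn}

\section{Main results}

With these tools at hand, we can start the construction. Our first two lemmas say that $L$ is invertible, and that it has infinite order modulo Tate motives.

\begin{lem}\label{Linv}
For every $\cO$-curve, $L\otimes\overline{L}\cong\Fi\{1\}$.
\end{lem}
\begin{proof}
Let $\tau$ be the involution of $C\times C$ exchanging the factors, and let $q:C\times C\rightarrow\Sym^2C$ be the quotient. The correspondence $\id+\tau$ equals $\Gamma_q^t\circ\Gamma_q$, so it factors through $M(\Sym^2C)$. Since $e\overline{e}=\overline{e}e=0$, we have
$$(e\otimes\overline{e})(\id+\tau)(e\otimes\overline{e})=e\otimes\overline{e}+(e\overline{e}\otimes\overline{e}e)\tau=e\otimes\overline{e}.$$
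Hence, $L\otimes\overline{L}$ is a summand of $M(\Sym^2C)$.

The addition map makes $\Sym^2C$ the projectivization of a vector bundle of rank two on $C$. So $M(\Sym^2C)\cong M(C)\oplus M(C)\{1\}$ is a sum of copies of
$$\Fi,\quad L,\quad\overline{L},\quad\Fi\{1\},\quad L\{1\},\quad\overline{L}\{1\},\quad\Fi\{2\}.$$
All of them have endomorphism ring $\Fi$. By the Krull-Schmidt theorem, $L\otimes\overline{L}$ is a sum of objects from this list. Its \'etale homology is a line in degree $2$, which leaves $\Fi\{1\}$ as the only possibility.
\end{proof}

By \eqref{weil1}, it follows that all the Weil transfers of $L$ are invertible as well.

\begin{lem}\label{Lorder}
Let $C$ be an $\cO$-curve over an admissible field and let $m>0$. Then neither $L^{\otimes m}$ nor $\overline{L}^{\otimes m}$ has a Tate summand.
\end{lem}
\begin{proof}
By symmetry, it is enough to treat $L$. If $\Fi\{j\}$ is a summand of $L^{\otimes m}$, there are integral cycles $a$ and $b$ on $C^m$, of dimension and codimension $j$ respectively, such that
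\begin{equation}\label{number}
\deg\big(b\cdot(e^{\otimes m})_*a\big)\neq0\quad\text{in }\Fi.
\end{equation}
The $\cO$-curve and the two cycles are defined over the fraction field of a regular finitely generated ring, over which the $\cO$-curve extends. This ring has a maximal ideal with admissible residue field: in characteristic zero, this is because infinitely many primes split in $\cO$. By specializing successively along a regular system of parameters at this ideal, we may assume that the base field is an admissible finite field $\Fi_q$.

The $p$-adic class of $a$ in the \'etale homology of $C^m_{\overline{\Fi}_q}$ has degree $2j$, and the Frobenius endomorphism multiplies it by $q^j$. Consider its component in the K\"unneth summand $T^{\otimes m}$. Modulo $p$, this component is the class of $(e^{\otimes m})_*a$, so it is non-zero by \eqref{number}. In particular, $m=2j$. The Frobenius $\pi$ of $C$ belongs to $\cO$, which acts on $T$ through an embedding $\cO\rightarrow\Z_p$. Therefore $\pi^m=q^j$ in $\cO$. Then multiplication by $q^j$ is purely inseparable, namely $C$ is supersingular. This is impossible over an admissible field.
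\end{proof}

\begin{rem}\label{twist}
\normalfont
For $p=2$, the simplest exotic motive is already visible. Let $C_t$ be the quadratic twist of an $\cO$-curve $C$ over an admissible field by an element $t$, and let $L_t$ be its summand. If $t$ is not a square, there are no non-zero homomorphisms $C_t\rightarrow C$, since all the geometric endomorphisms of $C$ are rational. So $L_t\otimes L^{\otimes-1}$ becomes trivial exactly over the extensions in which $t$ is a square. This argument says nothing about its tensor powers, which we need in order to pass to integral coefficients.
\end{rem}

To control tensor powers we use fixed points. The next lemma is the special case of the localization theorem that we need.

\begin{lem}\label{loc}
Let $G=\Z/p$ act on a smooth projective variety $X$ of dimension $d$ over an algebraically closed field, with connected fixed locus $i:Z\rightarrow X$. Suppose that the normal bundle of $Z$ is a sum of trivial line bundles on which $G$ acts by non-trivial characters. If the zero-cycle underlying a class $x\in\Ch^d_G(X)$ has non-zero degree in $\Fi$, then one of the coefficients of $i^*x\in\Ch^*(Z)[u]$ is a zero-cycle of non-zero degree.
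\end{lem}
\begin{proof}
Let $c$ be the codimension of $Z$. The top equivariant Chern class of the normal bundle is $\lambda u^c$ for some $\lambda\in\Fi^\times$. The action on $X\setminus Z$ is free, so $\Ch_G^{d+1}(X\setminus Z)=0$. Hence, $ux=i_*y$ for some $y$, and the self-intersection formula gives $u\cdot i^*x=\lambda u^cy$. Denote by $\int$ the pushforward to the point. Then
$$u\int_Zi^*x=\lambda u^c\int_Zy=\lambda u^c\int_Xux=\lambda u^{c+1}\deg(x)\neq0$$
in $\Fi[u]$. Since $\int_Z$ takes the degree of each coefficient, the statement follows.
\end{proof}

We come to the key proposition. It states that, along a ramified extension, the Weil transfer of $L$ differs from its tensor power by an element of infinite order.

\begin{prop}\label{local}
Let $K$ be the fraction field of a strictly henselian discrete valuation ring with admissible residue field. Let $t$ be a uniformizer, set $K'\coloneqq K(t^{1/p})$, and let $C$ be an $\cO$-curve over $K$ with good reduction. Then $R_{K'/K}(L_{K'})\otimes L^{\otimes-p}$ has infinite order in $\Pic(K,\Fi)$.
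\end{prop}
\begin{proof}
Suppose that its $n$-th power is trivial for some $n>0$. Set
$$A\coloneqq C^n,\qquad B\coloneqq C^{np},\qquad\varepsilon\coloneqq e^{\otimes n},\qquad\eta\coloneqq\overline{e}^{\otimes np}.$$
By Lemma \ref{Linv} and \eqref{weil1}, the projector $R_{K'/K}(\varepsilon_{K'})\otimes\eta$ of the variety $X\coloneqq R_{K'/K}(A_{K'})\times B$ has image $\Fi\{np\}$. So there are cycles $a$ and $b$ on $X$ with
\begin{equation}\label{one}
\deg\big(b\cdot(R_{K'/K}(\varepsilon_{K'})\otimes\eta)_*a\big)=1\quad\text{in }\Fi.
\end{equation}

\emph{Step 1: specialization.} The extension $K'/K$ is Galois with group $G=\Z/p$. We have $X_{K'}=(A^p\times B)\times_KK'$, and the Galois action is the product of the cyclic permutation of the $p$ copies of $A$ and of the action on $K'$. The cycles $a_{K'}$ and $b_{K'}$ are invariant under this action, as cycles and not only as classes. The action extends, by the same formula, to the abelian scheme extending $(A^p\times B)_{K'}$ over the valuation ring of $K'$. Since $K'/K$ is totally ramified, $G$ acts trivially on the residue field. Hence, it acts on the special fibre just by permuting the factors.

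Let $\kappa$ be an algebraic closure of the residue field. From now on, the letters $C$, $A$, $B$, $\varepsilon$, $\eta$, $a$ and $b$ denote the specializations, viewed over $\kappa$. We have shown that $a$ and $b$ are $G$-invariant cycles on $A^p\times B$, and \eqref{one} gives
\begin{equation}\label{two}
\deg\big(b\cdot(\varepsilon^{\otimes p}\otimes\eta)_*a\big)=1.
\end{equation}

\emph{Step 2: reduction to equivariant morphisms.} By Remark \ref{graphs}, we can write
$$\varepsilon=\sum_{r}\lambda_r\Gamma_{f_r}\qquad\text{and}\qquad\eta=\sum_s\mu_s\Gamma_{g_s},$$
where $\lambda_r,\mu_s\in\Fi$, $f_r\in\End(A)$ and $g_s\in\End(B)$. By the projection formula, \eqref{two} becomes
$$\sum_{r_1,\dots,r_p,s}\lambda_{r_1}\cdots\lambda_{r_p}\mu_s\deg\big(a\cdot(f_{r_1}\times\dots\times f_{r_p}\times g_s)^*b\big)=1.$$
As $a$ and $b$ are $G$-invariant, a term of this sum does not change when $(r_1,\dots,r_p)$ is permuted cyclically. The non-constant tuples come in orbits of size $p$, so they contribute zero. Moreover, $\lambda_r^p=\lambda_r$. We are left with
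\begin{equation}\label{three}
\sum_{r,s}\lambda_r\mu_s\deg(a\cdot h_{rs}^*b)=1,\qquad\text{where }h_{rs}\coloneqq f_r\times\dots\times f_r\times g_s.
\end{equation}

\emph{Step 3: localization.} The morphisms $h_{rs}$ are $G$-equivariant, and the invariant cycles $a$ and $b$ define equivariant classes $a_G$ and $b_G$. By \eqref{three}, the zero-cycle underlying
$$x\coloneqq a_G\cdot\sum_{r,s}\lambda_r\mu_sh_{rs}^*b_G\in\Ch_G^{2np}(A^p\times B)$$
has degree $1$. The fixed locus is $Z=A\times B$, embedded by a map $i$ which is the diagonal on the first factor. The tangent bundle of $A$ is trivial, so the normal bundle of $Z$ is the trivial bundle whose fibre is the sum of $n$ copies of $\kappa[G]/\kappa$. Therefore, Lemma \ref{loc} applies.

The restriction of $h_{rs}$ to $Z$ is $f_r\times g_s$, and $\sum_{r,s}\lambda_r\mu_s\Gamma_{f_r\times g_s}=\varepsilon\otimes\eta$. Hence,
$$i^*x=i^*a_G\cdot(\varepsilon\otimes\eta)^*(i^*b_G),$$
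where the correspondence acts on each coefficient of a polynomial in $u$. By Lemma \ref{loc}, there are a coefficient $a'$ of $i^*a_G$ and a coefficient $b'$ of $i^*b_G$, of complementary dimensions, with
$$\deg\big(a'\cdot(\varepsilon\otimes\eta)^*b'\big)\neq0.$$
This means that the motive
$$(Z,\varepsilon\otimes\eta)=L^{\otimes n}\otimes\overline{L}^{\otimes np}\cong\overline{L}^{\otimes n(p-1)}\{n\}$$
has a Tate summand. Since $n(p-1)>0$, this contradicts Lemma \ref{Lorder}.
\end{proof}

We now let the place vary. Let $k$ be an admissible number field or function field, and denote its cardinality by $|k|$. Choose an $\cO$-curve $C$ over a finite Galois extension $k_C$ of the prime field of $k$. Let $k'$ be a compositum of $k$ and $k_C$, and regard $C$ and $L$ as objects over $k'$.

\begin{lem}\label{places}
There is a set $\cV$ of inequivalent discrete valuations of $k$, of cardinality $|k|$, such that:
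\begin{enumerate}
\item each $v\in\cV$ has admissible residue field and splits completely in $k'$, and $C$ has good reduction at the valuations of $k'$ above $v$;
\item each non-zero element of $k'$ is a unit above all but finitely many $v\in\cV$.
\end{enumerate}
\end{lem}
\begin{proof}
If $k$ is a number field, consider the infinitely many rational primes which split completely in $k_C$ and in $\cO$. Discard $p$ and those lying below a place of bad reduction of $C$, and take for $\cV$ the places of $k$ above the remaining ones.

If $k$ is finite over $k_1(s)$, consider the closed points of $\mathbb{A}^1_{k_1}$ whose residue field contains a copy of $k_C$. There are $|k|$ of them. Indeed, if $k_1$ is infinite, use the translates by $k_1$ of a primitive element of $k_1k_C/k_1$. If $k_1$ is finite, use the points whose degree is divisible by the degree of $k_C$. For each such point, choose one valuation of $k$ above it. By Hensel's lemma, the completion of $k$ contains a copy of $k_C$, so this valuation splits completely in $k'$. The curve $C$ is constant, so it has good reduction. In both cases, (2) is the finiteness of the set of zeros and poles.
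\end{proof}

\begin{prop}\label{modp}
There are $|k|$ linearly independent elements of $\Pic(k,\Fi)$, each of which becomes trivial over a finite Galois extension of $k$.
\end{prop}
\begin{proof}
For $v\in\cV$, choose by weak approximation an element $t_v\in k'$ which is a uniformizer at one of the valuations above $v$ and a unit at the others. The field $F_v\coloneqq k'(t_v^{1/p})$ is separable of degree $p$ over $k'$. Set
$$N_v\coloneqq R_{F_v/k}(L_{F_v})\otimes R_{k'/k}(L)^{\otimes-p}\in\Pic(k,\Fi).$$
By \eqref{weil2}, this motive becomes trivial over the Galois closure of $F_v/k$.

Let $w\in\cV$, and let $K$ be the fraction field of a strict henselization of $k$ at $w$. As $w$ splits completely, there are $[k':k]$ embeddings $\sigma:k'\rightarrow K$ over $k$, one for each valuation above $w$. We have
$$F_v\otimes_kK\cong\prod_\sigma K[y]/(y^p-\sigma t_v).$$
By \eqref{weil2}, the motive $(N_v)_K$ is correspondingly a tensor product indexed by $\sigma$. If $\sigma t_v$ is a unit, the algebra $K[y]/(y^p-\sigma t_v)$ is split, and the corresponding factor is trivial. If $\sigma t_v$ is a uniformizer, the factor is the motive of Proposition \ref{local} for the curve $C^\sigma$. Hence, $(N_w)_K$ has infinite order, while $(N_v)_K$ is trivial whenever $t_v$ is a unit above $w$.

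Now, choose by transfinite recursion a well-ordered family $(v_i)$ in $\cV$ such that $t_{v_j}$ is a unit above $v_i$ for all $j<i$. Each choice excludes only finitely many valuations, by Lemma \ref{places}, so we obtain a family of cardinality $|k|$. Suppose that there is a non-trivial relation among the $N_{v_i}$, and let $i$ be the largest index occurring with a non-zero exponent. Over the field $K$ attached to $v_i$, the relation says that $(N_{v_i})_K$ has finite order, which is a contradiction.
\end{proof}

The following result allows us to pass to integral coefficients. It holds over an arbitrary base field $k$.

\begin{prop}\label{lift}
Let $N\in\Pic(k,\Fi)$ become trivial over a Galois extension $\Omega/k$ of degree $d$. Then $N^{\otimes d}$ is the reduction modulo $p$ of some $M\in\Pic(k,\Z)$ such that $M[1/p]$ and $M_\Omega$ are trivial.
\end{prop}
\begin{proof}
Let $p^s$ be the largest power of $p$ dividing $d^2$, and set $r\coloneqq3s+1$ and $\Lambda\coloneqq\Z/p^{2r}$.

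\emph{Step 1: lifting to $\Lambda$.} The reduction functor $\chow(k,\Lambda)\rightarrow\chow(k,\Fi)$ is full with nilpotent kernel. So projectors lift along it, and it detects isomorphisms. The same holds over $\Omega$. Let $N'$ be a lift of $N$. The evaluation map $N'\otimes N'^\vee\rightarrow\Lambda$ is an isomorphism modulo $p$, so $N'$ is invertible. Similarly, there is an isomorphism $x:\Lambda\rightarrow N'_\Omega$.

The group $\Gal(\Omega/k)$ acts on $\Hom(\Lambda,N'_\Omega)=\Lambda x$ by a character. Hence, $x^{\otimes d}$ and its inverse are Galois invariant. Their corestrictions to $k$ are morphisms $\Lambda\rightarrow N'^{\otimes d}\rightarrow\Lambda$ with composite $d^2$. After multiplying one of them by a unit, we may assume that the composite is $p^s$. By Remark \ref{inv}, the composite in the other order is $p^s\cdot\id$.

Write $N'^{\otimes d}$ as a summand of the reduction of an integral Chow motive $Y$. By lifting the projector and the two morphisms, we find $\theta\in\End(Y)$, $a:\Z\rightarrow Y$, $b:Y\rightarrow\Z$ and $c\in\Z$ such that
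$$\theta^2\equiv\theta\quad\text{and}\quad ab\equiv p^s\theta\pmod{p^{2r}},\qquad ba=p^s+p^{2r}c.$$

\emph{Step 2: an integral projector.} Set $Y'\coloneqq Y\oplus\Z$ and $\theta'\coloneqq\theta\oplus0$, and consider
$$a'\coloneqq(a,p^r):\Z\rightarrow Y',\qquad b'\coloneqq(b,-p^rc):Y'\rightarrow\Z.$$
Then $b'a'=p^s$, and $a'b'=p^s\theta'+p^rg$ for some $g\in\End(Y')$. Put $f\coloneqq\theta'+p^{2s+1}g$, so that $p^sf=a'b'$, and put $\nu\coloneqq f^2-f$. On the one hand, $\nu$ is divisible by $p^{2s+1}$. On the other hand,
$$p^{2s}\nu=a'(b'a')b'-p^sa'b'=0.$$
It follows that $\nu^2=0$. The element $\rho\coloneqq f-(2f-1)\nu$ satisfies $\rho^2-\rho=\nu^2(4\nu-3)=0$, so it is a projector. Let $M$ be its image.

Modulo $p$, we have $\rho=\theta'$, so $M$ reduces to $N^{\otimes d}$. After inverting $p$, we have $\nu=0$ and $\rho=p^{-s}a'b'$, so $M[1/p]$ is trivial.

\emph{Step 3: $M$ is invertible.} The trace of $\id_M$ is $1$, as one sees after inverting $p$. Hence, $M\otimes M^\vee\cong\Z\oplus P$ for some motive $P$. Since $M$ is invertible both modulo $p$ and after inverting $p$, the motive $P$ vanishes in both cases. So $\id_P=ph$ for some $h\in\End(P)$, and $p^m\id_P=0$ for some $m$. Then $\id_P=p^mh^m=0$.

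\emph{Step 4: $M_\Omega$ is trivial.} Among the composites $\Z\rightarrow M_\Omega\rightarrow\Z$ there are $b'\rho a'=p^s$ and, as $N_\Omega$ is trivial, an integer prime to $p$. So we can find $a_1,a_2:\Z\rightarrow M_\Omega$ and $b_1,b_2:M_\Omega\rightarrow\Z$ with $b_1a_1+b_2a_2=1$. By Remark \ref{inv}, we also have $a_1b_1+a_2b_2=\id$. Hence, $(b_1,b_2)$ embeds $\Hom(\Z,M_\Omega)$ in $\Z^2$. This group is therefore free, and it has rank one because $M[1/p]$ is trivial. Let $a_0$ be a generator and write $a_i=n_ia_0$. Then $(n_1b_1+n_2b_2)a_0=1$, so $M_\Omega\cong\Z$ by Remark \ref{inv}.
\end{proof}

It remains to see what the isotropic localization does to an invertible Chow motive.

\begin{prop}\label{iso}
Let $k$ have characteristic zero, and let $N\in\Pic(k,\Fi)$ become trivial over $\overline{k}$. If $N^{iso}$ is Artin-Tate, then $N^{\otimes(p-1)}$ is trivial.
\end{prop}
\begin{proof}
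Artin-Tate objects form a thick subcategory generated by objects of the heart. So the weight structure restricts to it, and an Artin-Tate object of weight zero is a retract of a finite sum of generators (see \cite{Bo} and \cite[Lemma 18]{B}). Hence, $N^{iso}$ is a retract of $W^{iso}$, where $W$ is a finite sum of motives $M(X)\{j\}$ with $X$ finite \'etale.

By fullness, the two maps lift to morphisms $N\rightarrow W\rightarrow N$. Their composite is a scalar in $\End(N)=\Fi$. It acts as the identity on the invertible object $N^{iso}\neq0$, so it equals $1$. Therefore, $N$ is a summand of $W$. As $N$ is trivial over $\overline{k}$, it is an Artin motive of rank one. The tensor category of Artin motives embeds fully faithfully in that of Galois modules, where $N$ corresponds to a character with values in $\Fi^\times$. The statement follows.
\end{proof}

Putting these propositions together, we obtain our main theorem.

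\begin{thm}\label{main}
Let $k$ be a number field or a function field, and let $p$ be a prime different from the characteristic of $k$. Then $\Pic(k,\Z)$ contains a free abelian subgroup $P_p$ of rank $|k|$ such that:
\begin{enumerate}
\item every $M\in P_p$ becomes trivial over a finite separable extension of $k$, and $M[1/p]$ is trivial;
\item the reduction map $P_p\rightarrow\Pic(k,\Fi_p)$ is injective;
\item if $k$ has characteristic zero and $N$ is the reduction of a non-trivial element of $P_p$, then $N^{iso}$ is not Artin-Tate.
\end{enumerate}
In particular, the rank of $\Pic(k,\Z)$ is exactly $|k|$.
\end{thm}
\begin{proof}
Let $\ell$ be the characteristic exponent of $k$, and choose a prime $D\equiv-1$ modulo $8p\ell$. Let $\cO$ be the ring of integers of $\Q(\sqrt{-D})$. Then $p$ splits in $\cO$ and $k$ is admissible. Proposition \ref{modp} provides $|k|$ linearly independent elements $N_i$ of $\Pic(k,\Fi)$. By Proposition \ref{lift}, a positive power of $N_i$ lifts to some $M_i\in\Pic(k,\Z)$ satisfying (1). These powers are still linearly independent. So the $M_i$ form a basis of a free abelian group $P_p$ which satisfies (1) and (2). Since $P_p$ is torsion-free, (3) follows from (2) and Proposition \ref{iso}. Finally, there are at most $|k|$ isomorphism classes of integral Chow motives over the infinite field $k$.
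\end{proof}

In the next statement, the Tate trace $\tr$ of a motive is its largest pure Tate summand, as in \cite{DQ}.

\begin{cor}\label{traces}
Let $N$ be the reduction modulo $p$ of a non-trivial element of $P_p$. Then $N$ and $N^\vee$ are geometrically split of rank one, they satisfy the nilpotence principle, and $\tr(N_E)\cong\tr(N^\vee_E)$ for all field extensions $E/k$. However, they are not isomorphic.
\end{cor}
\begin{proof}
We have $\End(N_E)=\End(N_E^\vee)=\Fi$ for all $E$, so no non-zero endomorphism is killed by a field extension. By Remark \ref{inv}, the Tate trace of $N_E$ is $\Fi$ if $N_E$ is trivial, and zero otherwise. The same holds for $N_E^\vee$, which is trivial exactly when $N_E$ is. Since $N$ has infinite order, it is not isomorphic to its inverse $N^\vee$.
\end{proof}

\begin{rem}
\normalfont
In characteristic zero, the invertible objects of $\DM(k,\Fi)$ with Artin-Tate isotropic localization form a subgroup. It contains the invertible Artin-Tate motives and, by \cite[Lemma 3.1]{DT}, the invertible objects of $\DMI(k,\Fi)$. It also contains the reduced motives of affine quadrics. Indeed, the motive of a projective quadric is Artin-Tate for odd $p$, while for $p=2$ it is the sum of Tate motives and of a twist of the motive of an anisotropic quadric. By Theorem \ref{main}, the group $P_p$ injects in the quotient of $\Pic(\DM(k,\Fi))$ by this subgroup.
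\end{rem}

\begin{rem}
\normalfont
Over $\Q$ and for $p=2$, the construction is completely explicit. Take $k'=\Q(\sqrt{-7})$ and the curve $C=X_0(49)$, which has complex multiplication by $\cO=\Z[(1+\sqrt{-7})/2]$ and good reduction away from $7$. For each odd prime $\ell\equiv1,2,4$ modulo $7$, choose $t_\ell\in\cO$ of norm $\ell$ and set $F_\ell\coloneqq k'(\sqrt{t_\ell})$. The motive
$$N_\ell=R_{F_\ell/\Q}(L_{F_\ell})\otimes R_{k'/\Q}(\overline{L})^{\otimes2}\{-4\}$$
is a twist of a summand of an abelian variety of dimension $8$ over $\Q$. Since $t_\ell$ is a unit away from $\ell$, the proof of Proposition \ref{modp} shows that all the $N_\ell$ are linearly independent. Each of them is trivial over a Galois extension of degree dividing $8$. So their eighth powers lift to linearly independent invertible objects of $\chow(\Q,\Z)$.
\end{rem}

\end{document}
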